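\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sign}{Sign}

\title[Extremal fibers and signatures]{Extremal Fibers and Signatures of Cyclic Covering Fibrations of a Ruled Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D06}
\keywords{fibered surface, singular fiber, cyclic covering, slope, signature}

\begin{document}
\begin{abstract}
We determine all pairs $(g,n)$ with $n\ge 3$ for which every primitive $n$-cyclic covering fibration of genus $g$ of a ruled surface has non-positive signature. We find the optimal upper bound for the slope of a single fiber, and show that it is the maximal slope of a fibration for every genus when $n\ge 6$. For $3$-cyclic covering fibrations of genus $4$, we prove that the supremum of the slopes is $326/43$, which is strictly smaller than the optimal fiberwise bound.
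\end{abstract}
\maketitle

\section*{Introduction}

We work over $\CC$. A relatively minimal fibered surface $f\colon S\to B$ of genus $g\ge 2$ has relative invariants $K_f^2$, $\chi_f$ and $e_f=12\chi_f-K_f^2$. If $f$ is not locally trivial, its slope is $K_f^2/\chi_f$. The signature of $S$ is
$$\Sign(S)=K_f^2-8\chi_f=4\chi_f-e_f.$$
We consider primitive cyclic covering fibrations of type $(g,0,n)$ in the sense of Enokizono \cite{E1}. Their general fiber is an $n$-cyclic covering of $\PP^1$ with
$$r=\frac{2g}{n-1}+2$$
branch points. The number $r$ is a multiple of $n$, and only such pairs $(g,n)$ will be considered. We put $\delta=0$ if $r/n$ is even and $\delta=1$ if it is odd.

For $n=2$, an upper bound of the slope is due to Xiao \cite{X}, and Liu and Tan \cite{LT} showed that it is attained in every genus. From now on, let $n\ge 3$. Enokizono \cite{E2} classified the fibers of type $(4,0,3)$. He found that every singular fiber has negative local signature, so that $\Sign(S)\le 0$ for this type. He also proved upper bounds of the slope for $n\ge 4$ in \cite{E1} and for $n=3$ in \cite{E3}. Here we ask for which types the signature is non-positive, and what the optimal bounds are.

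After the preliminaries in \S1, we find in \S2 the largest slope of a single fiber. In \S3 we construct fibrations with prescribed singular fibers. Call $(g,n)$ \emph{exceptional} if $n=3$, or $n=4$ and $r\ge 12$, or $n=5$ and $r\equiv 45 \pmod{50}$. Let $s\in\{0,\dots,n-1\}$ be the residue of $r/n+1$ modulo $n$. The case $r=n$ may be left aside, since the slope is then constant.

\begin{thm}\label{slope}
Assume $r\ge 2n$ and $(g,n)\ne(4,3)$. Every primitive cyclic covering fibration of type $(g,0,n)$ satisfies $K_f^2\le\lambda\chi_f$, where
$$
12-\lambda=\begin{cases}
\dfrac{48n^2(r-1)}{(n^2-1)(r^2-\delta n^2)} & \text{if $(g,n)$ is not exceptional},\\[3mm]
\dfrac{50(r-1)}{r^2} & \text{if $n=5$ and $r\equiv 45\pmod{50}$},\\[3mm]
\dfrac{576(r-1)}{15r^2-16(r-1)-80s(4-s)} & \text{if $n=4$ and $r\ge 12$},\\[3mm]
\dfrac{24(r-1)}{r^2-r-3-9\delta} & \text{if $n=3$}.
\end{cases}
$$
In all cases the inequality holds for the local invariants of each fiber, and it is an equality for some singular fiber. If $(g,n)$ is not exceptional, in particular if $n\ge 6$, there is a fibration of type $(g,0,n)$ with slope exactly $\lambda$.
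\end{thm}

The inequality is Enokizono's when $r<n(n-1)$ and when $(g,n)=(7,3),(15,4)$. In every other case it is strictly stronger than those of \cite{E1,E3}. For fixed $n$ and $r\to\infty$, the limits of $r(12-\lambda)$ compare as follows.
$$
\begin{array}{c|ccc}
 & n=3 & n=4 & n\ge 5\\ \hline
\text{\cite{E1,E3}} & 18 & 144/5 & 48(n-1)/(n+1)\\
\text{Theorem \ref{slope}} & 24 & 192/5 & 48n^2/(n^2-1)
\end{array}
$$
The constructions of \S3 also settle the question on the signature.

\begin{thm}\label{sign}
For $n\ge 3$, the following are equivalent.
\begin{enumerate}
\item Every singular fiber of type $(g,0,n)$ has negative local signature.
\item Every surface with a primitive cyclic covering fibration of type $(g,0,n)$ has non-positive signature.
\item $g=(n-1)(n-2)/2$, or $(g,n)$ is one of $(4,3)$, $(9,4)$, $(16,5)$.
\end{enumerate}
\end{thm}

In \S4 we return to type $(4,0,3)$. The best bound that the list in \cite{E2} gives fiber by fiber is $K_f^2\le\frac{129}{17}\chi_f$, with equality exactly when all singular fibers are triple fibers \cite{E3}. We find a global restriction on the number of triple fibers, which leads to the optimal constant.

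\begin{thm}\label{four}
Every primitive cyclic covering fibration of type $(4,0,3)$ satisfies
$$K_f^2\le\frac{326}{43}\chi_f,\qquad\text{or equivalently}\qquad \Sign(S)\le-\frac{9}{95}e_f.$$
The supremum of the slopes of these fibrations is $326/43$.
\end{thm}

For the exceptional pairs other than $(4,3)$, we do not determine the supremum of the slopes of fibrations. For them, Theorem \ref{slope} is proved optimal only fiberwise.

\section{Preliminaries}

\subsection{Definition}
We recall some facts from \cite{E1} and \cite[\S\S1--2]{E2}.

\begin{defn}
Let $\wt W\to B$ be a fibered surface of genus $0$, and let $\wt R\subset\wt W$ be a smooth curve divisible by $n$ in $\mathrm{Pic}(\wt W)$. Let $\wt S\to\wt W$ be an $n$-cyclic covering defined by an $n$-th root of an equation of $\wt R$. If $\wt S\to B$ has genus $g\ge2$, its relatively minimal model $f\colon S\to B$ is a \emph{primitive cyclic covering fibration of type $(g,0,n)$}.
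\end{defn}

We may assume that no vertical $(-1)$-curve of $\wt W$ is disjoint from $\wt R$. Then $\wt S\to S$ contracts exactly the curves lying over the vertical $(-n)$-curves in $\wt R$.

Contract $\wt W$ to a $\PP^1$-bundle $W$. Let $R\subset W$ be the image of $\wt R$, and $R_h$ its horizontal part. The map $\wt W\to W$ is a sequence of blow-ups at singular points $x_i$ of the successive branch curves. The multiplicity $m_i$ of the branch curve at $x_i$ is $a_i$ or $a_i+1$, where $a_i\in n\ZZ_{>0}$. The exceptional curve $E_i$ belongs to the next branch curve if and only if $m_i=a_i+1$. Thus $\wt R$ is the pull-back of $R$ minus $\sum a_i\mathbf E_i$, where $\mathbf E_i$ is the total transform of $E_i$. One can choose $W$ so that all multiplicities of $R_h$ are at most $r/2$, and then
\begin{equation}\label{range}
n\le a_i\le r/2.
\end{equation}

\subsection{Local invariants}
Let $F$, $\Gamma$ and $\wt\Gamma$ be the fibers of $S$, $W$ and $\wt W$ over a point of $B$. We use the following numbers.
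\begin{itemize}
\item $N$ is the number of blow-ups over this point.
\item $j$ is the number of components of $\wt R$ in $\wt\Gamma$, and $\varepsilon$ is the number of $(-n)$-curves among them.
\item $\rho=r-\#(\wt R_h\cap\wt\Gamma)$ is the ramification index of $\wt R_h$.
\end{itemize}
Put $C=((2n-1)r-3n)/(n+1)$ and
\begin{equation}\label{local}
\begin{gathered}
h(F)=\sum_{i=1}^N a_i(r-a_i)+C(\rho-2j),\qquad \chi(F)=\frac{n^2-1}{12n(r-1)}h(F),\\
e(F)=nN+(n-1)(\rho-2j)-\varepsilon .
\end{gathered}
\end{equation}
Then $\chi_f=\sum_F\chi(F)$ and $e_f=\sum_Fe(F)$, as in \cite{E1}. Indeed, with $K=K_{\wt W/B}$ we have
$$\wt R^2+K\wt R=\sum_F(\rho-2j),\qquad \wt R^2+rK\wt R=\sum_F\sum_i a_i(r-a_i),$$
and we substitute these in $\chi_f=\frac{n-1}{4}K\wt R+\frac{(n-1)(2n-1)}{12n}\wt R^2$. The formula for $e_f$ follows by counting Euler numbers in the covering. The \emph{local signature} is $\sigma(F)=4\chi(F)-e(F)$.

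These invariants may be computed on any $W$. In fact, $-\sum(a_i-r/2)^2$ is the square of a $\mathbb Q$-divisor supported in $\wt\Gamma$ which has the same degree as $\wt R+\frac r2K$ on every component of $\wt\Gamma$.

\subsection{Model fibers}\label{models}
Let $t$ be a local parameter on $B$ and $x$ a coordinate on the fiber. We describe $R_h$ by its $r$ roots, which are Puiseux series in $t$. Below, $a$ and the $a_i$ are multiples of $n$ between $n$ and $r-n$. The fiber $\Gamma$ is contained in $R$ only where this is stated.

\smallskip
\noindent $(\mathrm T)$ The curve $R$ is smooth. Then $h=C\rho$ and $e=(n-1)\rho$.

\smallskip
\noindent $(\mathrm O_a)$ The roots are holomorphic. At $t=0$, exactly $a$ of them have a common value and distinct derivatives, and there is no other coincidence. Then $h=a(r-a)$ and $e=n$.

\smallskip
\noindent $(\mathrm X_{a_1,\dots,a_n})$ Here $\Gamma\subset R$ and $\sum a_i=r+n$. The roots are holomorphic. According to their values at $t=0$ they form $n$ groups of sizes $a_i-1$, with distinct derivatives in each group. Then $N=n$, $\rho=0$ and $j=\varepsilon=1$, so
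$$h=\sum a_i(r-a_i)-2C,\qquad e=(n-1)^2.$$

\noindent $(\mathrm Y_a)$ Here $n=3$. There are $a-1$ roots in $t^3\CC[[t]]$ whose differences have order $3$, two conjugate roots of order $3/2$, and $r-a-1$ roots with distinct non-zero values at $t=0$. The resolution consists of four blow-ups, of multiplicities $a+1,a+1,a,3$. We get $\rho=1$ and $j=\varepsilon=2$, so
$$h=3a(r-a)-\tfrac34(r+3),\qquad e=4.$$

\noindent $(\mathrm{VIII})$ Here $n=3$, $r=6$ and $\Gamma\subset R$. There are three conjugate roots of order $1/3$ and three of order $2/3$. The multiplicities are $4,4,3,3$, and $\rho=4$, $j=\varepsilon=3$. So $\chi=17/15$ and $e=5$.

\smallskip
The last germ is the triple fiber of \cite[Theorem 3.1]{E2}. For $r=6$, the germ $(\mathrm Y_3)$ differs by one elementary transformation from the germ called $(\mathrm{VII}_0)$ there. It has $\chi=9/10$.

\section{Extremal fibers}

In this section $r\ge 2n$ and $(g,n)\ne(4,3)$. Put
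$$Q=\max_{a\in n\ZZ}a(r-a)=\frac{r^2-\delta n^2}{4}\ge\frac{2r^2}{9},$$
and
$$\mu_0=\frac Qn,\qquad
\mu_1=\frac1{(n-1)^2}\Bigl(\frac{n-1}{n}r^2+\frac{n(n-5)}{n+1}(r-1)-ns(n-s)\Bigr),$$
$$\mu_2=\frac3{16}(4Q-r-3).$$
The numbers $\mu_0$ and $\mu_2$ are the values of $h/e$ for $(\mathrm O_a)$ and $(\mathrm Y_a)$ with $a=(r-\delta n)/2$. If $n$ multiples $a_i$ of $n$ have sum $r+n$, the minimum of $\sum a_i^2$ is $(r+n)^2/n+ns(n-s)$. Hence, for $r\ge n(n-1)$, the number $\mu_1$ is the largest value of $h/e$ among the germs $(\mathrm X_{a_1,\dots,a_n})$.

Let $\mu=\mu_2$ if $n=3$, let $\mu=\mu_1$ for the other exceptional pairs, and let $\mu=\mu_0$ otherwise. The constant of Theorem \ref{slope} is
$$\lambda=12-\frac{12n(r-1)}{(n^2-1)\mu}.$$
So the inequality in that theorem, in its local and global forms, follows from the next statement.

\begin{thm}\label{fiberwise}
Every fiber $F$ of type $(g,0,n)$ satisfies $h(F)\le\mu\, e(F)$.
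\end{thm}

The negative terms of $\mu e-h$ come from the vertical components of $\wt R$. As in \cite{E1,E3}, we compensate for them by the blow-ups in which they are involved and by the ramification of $\wt R_h$. The gain comes from doing this one component at a time, and from using the relation in Lemma \ref{sum} to estimate $\sum a_i(r-a_i)$.

Let $\mathcal L$ be the set of components of $\wt R$ in $\wt\Gamma$. We identify them with their images on the intermediate surfaces. For $L\in\mathcal L$, put $b_L=-L^2$, computed on $\wt W$, and
$$I_L=\{i\mid x_i\in L\text{ or }E_i=L\}.$$
For $i\in I_L$, put $a_i^L=r-a_i$ if $E_i=L$, and $a_i^L=a_i$ otherwise. By \eqref{range}, $n\le a_i^L\le r-n$. The following is a symmetric form of \cite[Proposition 2.4]{E2}.

\begin{lem}\label{sum}
We have $\#I_L=b_L\in n\ZZ_{>0}$ and $\sum_{i\in I_L}a_i^L=r+b_L$. In particular $(n-1)b_L\le r$, and $\mathcal L=\emptyset$ if $r<n(n-1)$.
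\end{lem}

\begin{proof}
The class of $L$ is $\wt\Gamma-\sum_{x_i\in L}\mathbf E_i$ or $\mathbf E_k-\sum_{x_i\in L}\mathbf E_i$. Since $\wt R$ is smooth, $-b_L=\wt RL\in n\ZZ$. Now use $\wt R\wt\Gamma=r$ and $\wt R\mathbf E_i=a_i$.
\end{proof}

Each $x_i$ lies on at most two components of the fiber. We call the index $i$
\begin{itemize}
\item \emph{opening} if $x_i$ lies on exactly one member of $\mathcal L$ and $E_i\in\mathcal L$;
\item \emph{closing} if $x_i$ lies on two members of $\mathcal L$ and $E_i\notin\mathcal L$;
\item \emph{triple} if $x_i$ lies on two members of $\mathcal L$ and $E_i\in\mathcal L$.
\end{itemize}
These indices belong to two, two and three of the sets $I_L$, respectively. Any other index belongs to at most one. Put $\rho_i=a_i-2$ if $i$ is closing, $\rho_i=a_i-1$ if $i$ is triple, and $\rho_i=0$ otherwise.

\begin{lem}\label{count}
$(1)$ We have $\rho\ge\sum\rho_i$.

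\noindent $(2)$ If $L=E_i$ for a triple index $i$, then $I_L$ has two more closing indices than opening indices. Otherwise it has equally many of each.
\end{lem}

\begin{proof}
(1) On each intermediate surface, intersect the proper transform of $R_h$ with the fiber minus its reduction. This number is $0$ on $W$ and at most $\rho$ on $\wt W$. A blow-up at a node of the reduced fiber increases it by the multiplicity of the proper transform of $R_h$, and the other blow-ups preserve it. For a closing or triple index this multiplicity is $m_i-2=\rho_i$.

(2) Count the other members of $\mathcal L$ that meet $L$. When $L$ first appears, their number is $2$ if $L$ comes from a triple index, $1$ if it comes from an opening index, and $0$ otherwise. Each later opening index in $I_L$ adds one, each closing index subtracts one, and nothing else changes it. On $\wt W$ the number is $0$.
\end{proof}

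Put
$$d(a)=n\mu-a(r-a),\qquad d_0=(n-1)\mu-C.$$
Note that $d(a_i^L)=d(a_i)\le d(n)$.

\begin{lem}\label{num}
$(1)$ We have $\mu\ge\mu_0$, so $d(a)\ge0$ for $a\in n\ZZ$. Moreover $d_0>0$.

\noindent $(2)$ If $n\ge4$ and $r\ge n(n-1)$, then $\mu\ge\mu_1$ and $3d_0\ge2d(n)$.

\noindent $(3)$ If $n=3$, then $d_0\ge\mu\ge r$.

\noindent $(4)$ If $n=4$ and $r\ge12$, then $d_0\ge r$ and $\mu\le d(4)\le d_0+\mu$.
\end{lem}

\begin{proof}
If $n=3$, then $r\ge9$ and $Q\ge2r$. This gives $\mu\ge Q/3$ and $\mu\ge 5r/4>C$, which proves (1) and (3) in this case.

Let $n\ge 4$. We compare $\mu_0$ and $\mu_1$ for $r\ge n(n-1)$. For $n=4$,
$$9\mu_1\ge\tfrac34r^2-\tfrac45(r-1)-16\ge\tfrac9{16}r^2\ge9\mu_0.$$
For $n=5$ we have $20\mu_0=r^2-25\delta$ and $20\mu_1=r^2-\frac{25}4s(5-s)$. So $\mu_1>\mu_0$ exactly when $s=0$ and $\delta=1$, that is, when $r\equiv45\pmod{50}$. For $n\ge6$,
\begin{align*}
(n-1)^2(\mu_0-\mu_1)&\ge\frac{(n-1)(n-5)}{4n}r^2-\frac{n(n-1)^2}4-(n-5)r\\
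&\ge\frac r4\bigl((n-5)((n-1)^2-4)-(n-1)\bigr)>0.
\end{align*}
This proves the assertions on $\mu$ in (1) and (2).

If $r=2n$, then $d_0=n(n-2)^2/(n+1)>0$. If $r\ge3n$, then $(n-1)\mu\ge\frac23(n-1)r\ge 2r>C$. So (1) holds. For $r\ge3n$ we also have $2n(r-n)\ge\frac43nr\ge3C$, and hence
$$3d_0-2d(n)=(n-3)\mu+2n(r-n)-3C\ge0.$$

For (4), we claim that $3\mu\ge4(r-4)$. For $r=12,16$ we have $\mu=496/45,\,56/3$, and for $r\ge20$ we use $\mu\ge(r^2-16)/16$. The claim and $C=(7r-12)/5$ give (4).
\end{proof}

\begin{lem}\label{star}
If $n\ge4$, then $\sum_{i\in I_L}d(a_i)\ge2d_0+\mu$ for every $L\in\mathcal L$.
\end{lem}

\begin{proof}
We use Lemma \ref{sum}. If $b_L=n$, the difference of the two sides is
$$(n-1)^2\mu-\Bigl(\sum_{i\in I_L} a_i^L(r-a_i^L)-2C\Bigr)\ge(n-1)^2(\mu-\mu_1)\ge0.$$
If $b_L\ge2n$, the left side is at least $nb_L\mu-(r+b_L)(r-n)$. This increases with $b_L$, because $n\mu\ge Q\ge r-n$. So it is at least $2n^2\mu-(r+2n)(r-n)$. Now
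$$(r+2n)(r-n)\le\tfrac98r^2\le2(n-1)Q\le2n(n-1)\mu.$$
Thus the left side is at least $2n\mu\ge2d_0+\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fiberwise}]
Give the index $i$ the weight $w_i=d(a_i)+\rho_id_0\ge0$. By \eqref{local} and Lemma \ref{count} (1),
$$\mu e(F)-h(F)\ge\sum_iw_i-2d_0j-\mu\varepsilon.$$
We distribute each $w_i$ among the curves $L$ with $i\in I_L$. It suffices that every $L$ receives at least $2d_0$, and at least $2d_0+\mu$ if $b_L=n$. By Lemma \ref{sum} we may assume $r\ge n(n-1)$. For $n\le4$, the function $d(a)+ad_0$ is increasing for $a\ge 0$, because $d_0\ge r$.

\smallskip
\noindent\emph{The case $n\ge4$.} We distribute each weight in equal parts. Recall that $3d_0\ge2d(n)$. An index $i$ which is neither opening nor closing therefore gives at least $d(a_i)$. A closing index with $a_i\ge5$ gives at least $\frac12d(a_i)+d(n)\ge d(a_i)+\frac12d(n)$. An opening index gives at least $d(a_i)-\frac12d(n)$. By Lemmas \ref{count} (2) and \ref{star}, we are done unless $n=4$ and $I_L$ contains a closing index with $a_i=4$.

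Assume that we are in this situation. Every closing index gives at least $\frac12d(4)+d_0$. So two closing indices suffice, by Lemma \ref{num} (4). Otherwise $I_L$ contains exactly one closing index and exactly one opening index. Then $L$ receives at least
$$\sum_{i\in I_L}d(a_i)-d(4)+d_0\ge2d_0,$$
which is enough if $b_L>4$.

Let $b_L=4$. Write $a$ for the number $a_i^L$ of the opening index, and $a',a''$ for those of the two indices which are neither opening nor closing. Then $a+a'+a''=r$. Under this constraint,
$$\tfrac12a(r-a)+a'(r-a')+a''(r-a'')\le\tfrac9{16}r^2,$$
the maximum over the reals being at $(r/4,3r/8,3r/8)$. Hence the amount received by $L$ exceeds $2d_0+\mu$ by at least
$$8\mu+C-2(r-4)-\frac9{16}r^2=\frac{5r^2}{48}-\frac{59r-284}{45}-\frac{32}9s(4-s).$$
This is positive for $(r,s)=(12,0)$ and $(16,1)$, and for all $r\ge20$ because $s(4-s)\le4$.

\smallskip
\noindent\emph{The case $n=3$.} Put $d_*=3\mu-Q$ and $c_*=\frac12(d(3)+d_0)$. Then $d(a_i)\ge d_*\ge 0$ and $2c_*\ge d_*+d_0$. Substituting $\mu=\mu_2$ and $C=(5r-9)/4$, we find
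\begin{equation}\label{three}
\tfrac32d_*+c_*=2d_0+\mu,\qquad 3d_*-(2d_0+\mu)=\tfrac14(7r-27)>0.
\end{equation}
We distribute the weights in equal parts, except for triple indices. A triple index $i$ has $w_i\ge d_*+2d_0$. It gives $d_*$ to each of the two curves through $x_i$, and the rest to $E_i$. An opening index gives at least $d_*/2$, and a closing index at least $c_*$.

If $L=E_i$ for a triple index $i$, then $I_L$ has at least two closing indices. So $L$ receives at least $(2d_0-d_*)+2c_*\ge3d_0\ge2d_0+\mu$.

Otherwise $I_L$ has $k$ opening and $k$ closing indices for some $k$, and every other index gives at least $d_*$. Recall that $\#I_L\ge3$. If $k=0$, then $L$ receives at least $3d_*$. If $k=1$, it receives at least $\frac32d_*+c_*$. If $k\ge2$, it receives at least $d_*+2c_*\ge\frac32d_*+c_*$. In each case \eqref{three} completes the proof.
\end{proof}

\section{Fibrations with prescribed fibers}

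For $n\ge3$, a base change usually destroys primitivity: a simple tangency of $R$ with a fiber becomes a double point. So every degeneration of the branch locus has to be controlled.

\begin{lem}\label{glue}
Let $H$ be a reduced divisor of degree $r$ on $\PP^1$ over the function field of a curve $B_0$. Suppose that for each $p\in B_0$, after a local base change of some order $k_p$ and a change of the coordinate $x$, the roots of $H$ are either distinct at $p$ or those of a model fiber $F_p$ of \S\ref{models}. Then there are an integer $M>0$ and a primitive cyclic covering fibration $f$ of type $(g,0,n)$ with
$$\chi_f=M\sum_p\frac{\chi(F_p)}{k_p},\qquad e_f=M\sum_p\frac{e(F_p)}{k_p}.$$
\end{lem}

\begin{proof}
Only finitely many $p$ need attention. Take a covering of $B_0$ whose ramification indices over each such $p$ all equal $k_p$. Elementary transformations realize the changes of coordinate. We obtain a $\PP^1$-bundle and, after adding the prescribed fibers, a curve $R$ on it whose only degenerations are the model fibers.

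The curve $R$ is linearly equivalent to $r$ times a section plus the pull-back of a divisor $\mathfrak a$ on the base. Make a further base change of degree $n$, unramified at the degenerate fibers. Then $\mathfrak a$, and hence $R$, becomes divisible by $n$. Resolve $R$ as in \S\ref{models} and take the cyclic covering. No vertical $(-1)$-curve is disjoint from $\wt R$, so the formulas follow from \eqref{local}, with $M$ the total degree of the base change.
\end{proof}

Every model fiber occurs in some fibration. Indeed, take a general curve of bidegree $(r,m)$, $m\gg0$, in $\PP^1\times\PP^1$ whose equation agrees with that of the germ $R_h$ to high order in $t$. By Bertini's theorem, its other degenerations are of type $(\mathrm T)$.

\begin{exa}\label{ordinary}
Let $r\ge2n$, $a=(r-\delta n)/2$ and $a'=r-a$. An $(r-2)$-cycle is a product of two cycles of any prescribed lengths with sum $r-1$. Factor such a cycle with lengths $a-1,a'$, and its inverse with lengths $a'-1,a$. By the Riemann existence theorem and the Hurwitz formula, there is a rational function $\phi$ of degree $r-2$ with exactly four critical points $p_1,\dots,p_4$. They have ramification indices $a-1,a'-1,a,a'$ and distinct critical values. Put
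$$H=\{\phi(x)=t\}\cup\{p_1,p_2\}.$$
This divisor degenerates only at the four critical values. After base changes of orders $a-1,a'-1,a,a'$, the fibers there are $(\mathrm O_a),(\mathrm O_{a'}),(\mathrm O_a),(\mathrm O_{a'})$. All of them have $h/e=\mu_0$. So we obtain a fibration with slope
$$\lambda_0=12-\frac{48n^2(r-1)}{(n^2-1)(r^2-\delta n^2)}.$$
\end{exa}

This completes the proof of Theorem \ref{slope}. The next examples have slope greater than $\lambda_0$.

\begin{exa}\label{starex}
Let $r=nk$ with $k\ge3$ and $k\equiv-1\pmod n$, and put $l=[k/2]$. Set
$$\psi(z)=\int_0^z\zeta^{l-1}(\zeta-1)^{k-l-1}d\zeta,\qquad \phi(x)=\psi\Bigl(\frac{x^n}{x^n-1}\Bigr).$$
Then $\phi$ has degree $r-n$ and a pole of order $k-1$ at each $n$-th root of unity. Its other critical points are $0$ and $\infty$, with indices $nl$ and $r-nl$ and distinct values $\psi(0),\psi(1)$. Hence $H=\{\phi(x)=t\}\cup\{x^n=1\}$ has three degenerations:
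$$(\mathrm X_{k+1,\dots,k+1}),\ (\mathrm O_{nl}),\ (\mathrm O_{r-nl}),\qquad\text{with } k_p=k-1,\ nl,\ r-nl.$$
Their values of $h/e$ are $\mu_1,\mu_0,\mu_0$. In particular, the bound $\lambda_0$ is false for $n=5$ and every $r\equiv45\pmod{50}$.

For $(g,n)=(15,4)$ we have $k=3$. The three local signatures are $25/11$, $-4/11$, $-4/11$, so
$$\frac{\Sign(S)}M=\frac12\cdot\frac{25}{11}-\Bigl(\frac14+\frac18\Bigr)\frac4{11}=1.$$
\end{exa}

\begin{exa}\label{ten}
Let $(g,n)=(10,3)$, so $r=12$. By Tsen's theorem, the conic $y^2=(t-1)(z^2-t)$ is isomorphic to $\PP^1$ over $\CC(t)$. Let $H$ be the divisor on it given by $y\prod_{i=1}^5(z-i)=0$. Where $t-1$ is a square, we use the coordinate $x=z+y/\sqrt{t-1}$, and $H$ becomes
$$(x^2-t)\prod_{i=1}^5(x^2-2ix+t)=0.$$
At $t=0$ we get $(\mathrm Y_6)$ with $k_p=3$. At each of the five points $t=i^2$ we get $(\mathrm O_3)$ with $k_p=2$. The substitution $(t,z,y)\mapsto(1/t,1/z,y/(tz))$ preserves the conic and replaces the constants $i$ by $1/i$. So $t=\infty$ also gives $(\mathrm Y_6)$ with $k_p=3$. There are no other degenerations. Since $\sigma(\mathrm Y_6)=42/11$ and $\sigma(\mathrm O_3)=-9/11$,
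$$\frac{\Sign(S)}M=\frac23\cdot\frac{42}{11}-\frac52\cdot\frac9{11}=\frac12.$$
\end{exa}

\begin{exa}\label{seven}
Let $(g,n)=(7,3)$, so $r=9$. Put $\eta=3-\sqrt{73}$ and
\begin{align*}
P_1(z)&=(\eta+8)z^2+(12\eta+80)z+8\eta+40,\\
P_2(z)&=(29\eta+136)z^2+(64\eta+464)z+8\eta+40,\\
P_3(z)&=(\eta+8)z^2-48z+8\eta+40,\\
P_4(z)&=(29\eta+136)z^2-(28\eta+176)z+8\eta+40.
\end{align*}
Write $P^*(z)=z^2P(1/z)$. Expanding with $\eta^2=6\eta+64$, we find that $P_4$ has discriminant $0$ and that
\begin{equation}\label{ident}
(P_1+2zP_1')P_2-2zP_1P_2'=P_3P_4,\qquad zP_1P_2^*-P_1^*P_2=(z-1)P_3P_3^*.
\end{equation}
To two decimal places, the roots are $0.31,-5.79$ for $P_1$; $0.04,4.37$ for $P_2$; $19.63,-0.09$ for $P_3$; and $-0.42$ for $P_4$.

Thus $\phi(w)=wP_1(w^2)/P_2(w^2)$ has degree $5$. By \eqref{ident}, it has two critical points of index $3$, different from $\pm1$, and four simple critical points $w_1,\dots,w_4$, the roots of $P_3(w^2)$. The eight points $w_i^{\pm1}$ are distinct, and $\phi$ is unramified at $1/w_i$. Again by \eqref{ident}, these eight points are exactly the solutions of $\phi(w)=\phi(1/w)$ other than $\pm1$. Put
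$$H=\{w+1/w\mid\phi(w)=t\}\cup\{w_i+1/w_i\mid 1\le i\le4\}.$$
It follows that $H$ degenerates only at the critical values of $\phi$. These six values are distinct, since each of the six critical points accounts for three of the five preimages of its value.

At a critical point of index $3$ we get $(\mathrm O_3)$ with $k_p=3$. At $t=\phi(w_i)$, the constant root $w_i+1/w_i$ is approached to order $1$ by the root coming from $1/w_i$, and to order $1/2$ by the two conjugate roots coming from $w_i$. So we get $(\mathrm Y_3)$ with $k_p=3$. Since $\sigma(\mathrm Y_3)=1$ and $\sigma(\mathrm O_3)=-1$,
$$\frac{\Sign(S)}M=\frac43-\frac23=\frac23.$$
\end{exa}

\begin{proof}[Proof of Theorem \ref{sign}]
Clearly (1) implies (2). Assume (3). If $r=n$, then $R$ is smooth by \eqref{range}, and $\sigma(F)=-(n+1)\rho/3$. The case $(4,3)$ is \cite[Theorem 3.1]{E2}. For $(9,4)$ and $(16,5)$, the fiberwise bounds are $\lambda=32/5$ and $15/2$, both less than $8$. As $e(F)>0$ for a singular fiber, (1) follows.

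Now assume that (3) fails, and put $k=r/n$. We have $\lambda_0>8$ if and only if $(n^2-1)(k^2-\delta)>12(nk-1)$. This holds for $k=2$, $n\ge6$; for $k=3$, $n\ge5$; for $k=4$, $n\ge4$; and for $k\ge5$. In these cases Example \ref{ordinary} has positive signature. The remaining pairs are $(15,4)$, $(10,3)$ and $(7,3)$, which are covered by Examples \ref{starex}--\ref{seven}. So (2) fails.
\end{proof}

\section{Fibrations of type $(4,0,3)$}

\subsection{Joubert coordinates}
We use the classical description of six points $x_1,\dots,x_6$ on $\PP^1$ due to Joubert and Coble; see \cite[\S2.1]{HMSV}. Write $(ij)$ for the bracket of $x_i$ and $x_j$. There are linear combinations $Z_1,\dots,Z_6$ of the fifteen products $(ij)(kl)(mn)$ with the following properties.
\begin{itemize}
\item They identify $(\PP^1)^6/\!/\mathrm{SL}_2$ with the Segre cubic $\sum Z_i=\sum Z_i^3=0$. Configurations with a triple point go to the permutations of $(1:1:1:-1:-1:-1)$.
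\item The fifteen sums $Z_i+Z_j$ are the fifteen products, up to signs and a common constant.
\item A permutation $\pi$ of the $x_i$ acts by $Z_i\mapsto\mathrm{sgn}(\pi)Z_{\hat\pi(i)}$, where $\pi\mapsto\hat\pi$ is an outer automorphism of $\mathfrak S_6$. It exchanges the cycle types $(2)$ and $(2,2,2)$, and also $(3)$ and $(3,3)$.
\end{itemize}
We can therefore write
$$J(Z)=\prod_{i=1}^6(Z-Z_i)=(Z^2-a)^3+bZ^2-yZ+c.$$
Here $a,b,c$ are invariants of binary sextics of degrees $2,4,6$. The coefficient $y$ is alternating of degree $5$, so it is a non-zero constant multiple of $\prod_{i<j}(ij)$. Up to constants, $y^2$ is the discriminant and $y^3=\prod_{i<j}(Z_i+Z_j)$.

For a reduced sextic over $\CC((t))$, let $\pi$ be the monodromy of its roots. We scale the $Z_i$ so that the least order of the fifteen sums is $0$.

\begin{lem}\label{recog}
In each row below, the data in the first two columns imply that the sextic has, in a suitable coordinate over $\CC((t))$, the roots of the indicated model fiber.
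$$
\begin{array}{c|c|c}
\text{positive orders among the }Z_i+Z_j&\text{cycle type of }\hat\pi&\text{fiber}\\ \hline
1/2\ \text{three times}&(2,2,2)&(\mathrm T),\ \rho=1\\
1/3\ \text{nine times}&(3,3)&(\mathrm T),\ \rho=2\\
1/3\ \text{nine times}&(3)&(\mathrm{VIII})\\
3/2\ \text{four times, and }3&(2,2,2)&(\mathrm Y_3)
\end{array}
$$
\end{lem}

\begin{proof}
Over the field of Puiseux series, choose a coordinate in which the limit of the sextic is semistable. If the limit is stable with one, two or three double points, then $3$, $5$ or $7$ products vanish there. If it has a triple point, $9$ vanish. So the given orders determine the nodes of the stable six-pointed limit curve and their thicknesses. In the first row there is one node, of thickness $1/2$, cutting off $\{x_1,x_2\}$. In the next two rows there is one node, of thickness $1/3$, separating $\{x_1,x_2,x_3\}$ from $\{x_4,x_5,x_6\}$. In the last row there are two nodes, of thickness $3/2$, cutting off $\{x_1,x_2\}$ and $\{x_5,x_6\}$.

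The monodromy preserves this structure, and a cross ratio of four fixed roots has integral order. Thus $\pi=(1\,2)$ in the first row, $\pi=(1\,2\,3)$ in the second after renumbering, and $\pi=(3\,4)$ in the last. In the first two rows we send $x_4,x_5,x_6$ to constants. In the last we send $x_1,x_5,x_6$ to $0,1,-1$. This gives the stated fibers.

In the third row, $\pi$ rotates both triples. Let $m,m'\in\CC((t))$ be their means, and suppose that $\nu=\ord(x_1-m)\le\nu'=\ord(x_4-m')$. These orders lie in $\frac13\ZZ\setminus\ZZ$, and they are also the orders of the differences within the triples. The thickness of the node is $\nu+\nu'-2\min(\nu,\ord(m-m'))$. It would be at least $2/3$ if $\ord(m-m')<\nu$. Hence $\ord(m-m')>\nu$ and $\nu'=\nu+1/3$, so $\nu\in\frac13+\ZZ$. The coordinate $(x-m')/t^{\nu-1/3}$ gives $(\mathrm{VIII})$.
\end{proof}

\subsection{The upper bound}
For a fibration of type $(4,0,3)$, the sextic $R_h$ defines two rational functions on $B$:
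$$u=\frac{y^2-4bc}{y^2},\qquad u'=\frac{b^5}{y^4}.$$

\begin{lem}\label{orders}
At a fiber $(\mathrm{VIII})$ we have $\ord u\ge2$ and $\ord u'\ge1$. At a fiber $(\mathrm Y_3)$ we have $\ord u=-6$.
\end{lem}

\begin{proof}
For $(\mathrm{VIII})$, six products have order $1$, nine have order $4/3$, and $\prod(ij)$ has order $6$. Divide the $Z_i$ by $t$, so that $\ord y=1$. Since $\pi$ has type $(3,3)$, we may assume that $Z_1,Z_2,Z_3$ are conjugate and $Z_4,Z_5,Z_6\in\CC[[t]]$. Nine sums vanish at $t=0$, so the limit is $(z,z,z,-z,-z,-z)$ with $z\neq0$. Hence both $J$ and $(Z^2-a)^3$ have multiplicity at least $3$ at $(Z,t)=(-z,0)$. The same is then true of their difference
$$bZ^2-yZ+c=b(Z+z)^2+b_1(Z+z)+b_0.$$
So $b,b_1,b_0$ have orders at least $1,2,3$, and $y^2-4bc=b_1^2-4bb_0$ has order at least $4$. This proves the first assertion.

For $(\mathrm Y_3)$, rescale $x$ so that the roots tend to $0,0,1,-1,\infty,\infty$. Then $\ord y=3$. The limits of the products are $0$ five times, $\pm2$ twice and $\pm1$ eight times. A point of the Segre cubic with a vanishing sum has coordinates $\pm z_1,\pm z_2,\pm z_3$, and these values force it to be $(1:1:-1:-1:0:0)$ up to order. For $J=Z^2(Z^2-1)^2$ we have $b=-1/3$ and $c=8/27$. So $y^2-4bc$ is a unit.
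\end{proof}

\begin{prop}\label{upper}
Every fibration of type $(4,0,3)$ satisfies $43e_f\ge190\chi_f$.
\end{prop}

\begin{proof}
By Lemma \ref{sum}, whose proof also applies here, we have $j=\varepsilon$. Hence \eqref{local} gives
$$G(F):=129e(F)-570\chi(F)=125\rho+159N-379\varepsilon.$$
We must show that $\sum G(F)\ge0$. We have $G=3$ for $(\mathrm Y_3)$ and $G=-1$ for $(\mathrm{VIII})$.

Let $F$ be any other fiber. We use the following consequence of the tables in \cite[Theorem 3.1]{E2}, where $\alpha_0=\rho$ and $\alpha_1=N$: either $\varepsilon=0$, or $(\varepsilon,N)=(1,3)$, or $(\varepsilon,N)=(2,4)$ and $\rho\ge2$. Let $\Delta$ be the order of the discriminant of a local equation of $R_h$. It equals $\rho+\sum m(m-1)$, where $m$ runs over the multiplicities of $R_h$ at its singular points on $\Gamma$, including infinitely near ones. These multiplicities are at most $3$, so $\Delta\le\rho+6N$. Therefore
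$$G(F)-2\Delta\ge123\rho+147N-379\varepsilon\ge0.$$
Moreover, $\ord u\ge-\Delta$ and $\ord u'\ge-2\Delta$.

If $u\not\equiv0$, Lemma \ref{orders} now shows that $G(F)+\frac12\ord u\ge0$ at every point of $B$. If $u\equiv0$, there is no fiber $(\mathrm Y_3)$, and $u'\not\equiv0$ because $4bc=y^2\ne0$. Then $G(F)+\ord u'\ge0$ at every point. In both cases we sum over $B$ and use that a principal divisor has degree $0$.
\end{proof}

\subsection{Optimality}
We now construct fibrations in which almost all singular fibers are $(\mathrm{VIII})$ or $(\mathrm Y_3)$, in a ratio close to $3:1$. Together with Proposition \ref{upper}, the following proves Theorem \ref{four}.

\begin{prop}
There are fibrations of type $(4,0,3)$ with $e_f/\chi_f$ arbitrarily close to $190/43$.
\end{prop}

\begin{proof}
\emph{Step 1: a threefold.} On $\mathbb A^3$ with coordinates $(v,\xi,b)$, put $a=v+\xi$ and
$$J=(Z^2-a)^3+b\bigl((Z-\sqrt\xi)^2-1\bigr),\qquad y=2b\sqrt\xi.$$
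Changing the sign of $\sqrt\xi$ changes the signs of all roots. So the roots of $J$ define a dominant morphism from $U=\{\xi b\neq0\}$ to $M_{0,6}/\mathfrak S_6$.

Compactify $\mathbb A^3$ to $\PP(1,1,2,3)$, with $v,\xi,b$ of weights $1,2,3$. Let $V$ be obtained by two weighted blow-ups:
\begin{itemize}
\item at $(\frac34,0,-\frac{27}{64})$, with weights $(1,3,6)$ in the coordinates $\bigl(v-\frac34,\ b+\frac{27}4(v-1)^2,\ \xi\bigr)$;
\item at $(-1,1,0)$, with weights $(1,2,5)$ in the coordinates $(v+1,\ v+\xi,\ b)$.
\end{itemize}
Let $E_1,E_2$ be the exceptional divisors and $A$ the divisor at infinity. Let $D_1,D_2$ be the proper transforms of $\{\xi=0\}$ and $\{b=0\}$. These five divisors form $V\setminus U$. The divisors $A,E_1,E_2$ are pairwise disjoint, and
$$A^3=\tfrac16,\quad E_1^3=\tfrac1{18},\quad E_2^3=\tfrac1{10},\qquad D_1\equiv2A-6E_1,\quad D_2\equiv3A-5E_2.$$

\emph{Step 2: ample classes.} On the first blow-up alone, the proper transforms of the three coordinate surfaces have no common point. Their classes are $A-E_1$, $3(A-E_1)$ and $6(A-E_1)-4A$. Hence $A-E_1$ is nef. In the same way $A-E_2$ is nef, the three classes being $A-E_2$, $2(A-E_2)$ and $5(A-E_2)-2A$. Now
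$$A-E_1-E_2\equiv\tfrac16D_1+\tfrac15D_2+\tfrac1{15}A.$$
This class is non-negative on curves not contained in $D_1\cup D_2$. It is also non-negative on curves in $D_1$ or $D_2$, because $D_1\cap E_2=D_2\cap E_1=\emptyset$. So it is nef. As $-E_1-E_2$ is ample over $\PP(1,1,2,3)$, the class $\kappa A-E_1-E_2$ is ample for every rational $\kappa>1$.

Let $B_0$ be the intersection of two general members of a very ample multiple of this class. It is a smooth curve which meets each of the five boundary divisors transversally at general points, and
\begin{equation}\label{ratio}
B_0A:B_0E_1:B_0D_1:B_0D_2=\frac{\kappa^2}6:\frac1{18}:\frac{\kappa^2-1}3:\frac{\kappa^2-1}2.
\end{equation}
The configuration at the generic point of $B_0$ has no automorphisms. It therefore defines a curve of genus $0$ with a divisor $H$ of degree $6$ over $\CC(B_0)$, and this curve is $\PP^1$ by Tsen's theorem. For each local monodromy $\pi$ of $H$, the permutation $\hat\pi$ is the monodromy of the projective point $(Z_1:\dots:Z_6)$.

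\smallskip
\emph{Step 3: the degenerations of $H$.} Let $t$ be a local parameter on $B_0$.

On $U$ we have $y\ne0$. On $E_2$, the coefficients $a,b,y$ and $c=b(\xi-1)$ have orders $2,5,5,6$. After dividing the roots of $J$ by $t$, all coefficients are regular and $y$ is a unit. In both cases the six points become distinct after a local base change, so these points contribute nothing.

On $D_1$, the limit of $J$ is even and has distinct roots. Exactly three sums vanish, each to order $\ord y=1/2$, and $\hat\pi$ has type $(2,2,2)$. By Lemma \ref{recog}, we get $(\mathrm T)$ with $\rho=1$.

On $D_2$, the roots form two conjugate triples $\pm\sqrt a+O(t^{1/3})$. Since $\ord y^3=3$, the nine vanishing sums all have order $1/3$. We get $(\mathrm T)$ with $\rho=2$.

On $A$, the functions $v,\xi,b$ have poles of orders $1,2,3$. Dividing the roots by $\sqrt\xi\in\CC((t))$ turns $J$ into
$$(Z^2-1-v/\xi)^3+(b/\xi^2)\bigl((Z-1)^2-1/\xi\bigr).$$
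Here $v/\xi$, $b/\xi^2$, $1/\xi$ have orders $1,1,2$. At a general point of $A$, this curve has an ordinary triple point at $(Z,t)=(1,0)$, giving three roots in $1+t\CC[[t]]$. The other three roots are conjugate and differ from $-1$ in order $1/3$. We get $(\mathrm{VIII})$.

On $E_1$, put $\gamma=b+\frac{27}4(a-1)^2$. Then
$$J=(Z^2-4a+3)\Bigl(Z^2-\frac{3-a}2\Bigr)^2+\gamma(Z^2-1)-2b\sqrt\xi\,Z+b\xi,$$
where $4a-3$, $\gamma$, $\sqrt\xi$ have orders $1,3,3$ and general leading coefficients. With $z=\sqrt{(3-a)/2}$, the roots form three conjugate pairs: one pair of order $1/2$, and
$$z\pm c_1t^{3/2}+\cdots,\qquad -z\pm c_2t^{3/2}+\cdots,$$
where $c_1^2,c_2^2$ are distinct and non-zero. So ten sums have order $0$ and four have order $3/2$. The last one has order $3$, since $\ord y^3=9$. We get $(\mathrm Y_3)$.

\smallskip
\emph{Step 4: conclusion.} Apply Lemma \ref{glue}, with $k_p=1$ at the points on $A$, $E_1$, $D_1$ and $D_2$. By \eqref{ratio}, as $\kappa\to1$ the ratio $e_f/\chi_f$ tends to
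\[
\frac{3\cdot5+4}{3\cdot\frac{17}{15}+\frac9{10}}=\frac{190}{43}.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}
\bibitem{E1} M. Enokizono, \emph{Slopes of fibered surfaces with a finite cyclic automorphism}, Michigan Math. J. \textbf{66} (2017); arXiv:1504.04106.
\bibitem{E2} M. Enokizono, \emph{Fibers of cyclic covering fibrations of a ruled surface}, Tohoku Math. J. (2) \textbf{71} (2019), 327--358; arXiv:1505.03904. Statement numbers refer to the arXiv version.
\bibitem{E3} M. Enokizono, \emph{Upper bounds on the slope of certain fibered surfaces}, J. Math. Soc. Japan \textbf{75} (2023), 417--467; arXiv:1604.06919.
\bibitem{HMSV} B. Howard, J. Millson, A. Snowden and R. Vakil, \emph{A description of the outer automorphism of $S_6$, and the invariants of six points in projective space}, J. Combin. Theory Ser. A \textbf{115} (2008); arXiv:0710.5916.
\bibitem{LT} X.-L. Liu and S.-L. Tan, \emph{Families of hyperelliptic curves with maximal slopes}, Sci. China Math. \textbf{56} (2013).
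\bibitem{X} G. Xiao, \emph{Fibrations of Algebraic Surfaces} (in Chinese), Shanghai Scientific and Technical Publishers, 1992.
\end{thebibliography}

\end{document}
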